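\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\va}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ov}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{Existence of global weak solutions for the compressible Navier--Stokes system with singular bulk viscosity, and the hard congestion limit with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

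\begin{abstract}
We study compressible flows whose pressure and bulk viscosity blow up at a maximal packing density, like $\e(1-\rho)^{-\gamma}$ and $\e(1-\rho)^{-\beta}$, the shear viscosity being constant. Bresch, Ne\v{c}asov\'a and Perrin treated this model without inertia and left the Navier--Stokes case open. We first construct global weak solutions with large data and vacuum, for all $\beta,\gamma>1$ in dimension two, and for $\beta,\gamma>1$ outside the corner $\gamma\le\beta\le 10/9$ in dimension three. We then let $\e\to0$. In dimension two we identify the limit for all $\beta,\gamma>1$. When $\gamma\le\beta-1$, the bulk viscosity generates an adhesion potential which records the past compression of the congested zone, as conjectured by Lefebvre-Lepot and Maury. In dimension three we identify the limit when $\gamma>\beta-1$; in the remaining range we need an additional bound on the momentum. The proofs rely on the transport equation of Vaigant and Kazhikhov and on a commutator estimate.
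\end{abstract}

\section{Introduction}

A viscous barotropic medium whose density cannot exceed a packing value, normalized to $1$, is described on the torus $\T^d=\R^d/\mathbb Z^d$, $d\in\{2,3\}$, by:
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-2\mu\dv Du-\n\big(\lambda_\e(\rho)\dv u\big)+\n p_\e(\rho)=0.
\end{cases}
\end{equation}
Here $Du=\frac12(\n u+{}^t\n u)$, the shear viscosity $\mu>0$ is constant, and:
\begin{equation}\label{laws}
p_\e(\rho)=\e w^\gamma,\qquad \lambda_\e(\rho)=\e w^\beta,\qquad w=\frac{\rho}{1-\rho},
\end{equation}
with $\beta,\gamma>1$ and $0<\e\le1$. To these laws are attached the potentials:
$$H_\e(\rho)=\frac{\e}{\gamma-1}\,\rho\, w^{\gamma-1},\qquad \La_\e(\rho)=\frac{\e}{\beta-1}\,\rho\, w^{\beta-1}.$$
Since $\rho\La_\e'-\La_\e=\lambda_\e$, the mass equation turns the bulk stress into a derivative along the flow:
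\begin{equation}\label{Lam}
-\lambda_\e(\rho)\dv u=\p_t\La_\e(\rho)+\dv\big(\La_\e(\rho)u\big).
\end{equation}
As $\e\to0$ one therefore expects the \emph{hard congestion system}:
\begin{equation}\label{hard}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-2\mu\dv Du+\n\big(p+\p_t\La+\dv(\La u)\big)=0,\\
0\le\rho\le1,\quad \La\ge0,\quad p\ge0,\quad (1-\rho)\La=0,\quad(1-\rho)p=0.
\end{cases}
\end{equation}
The \emph{adhesion potential} $\La$ accumulates the compression undergone by a congested particle, and the particle stays congested until $\La$ has come back to zero. This is the memory effect. We are interested in two questions:
\begin{itemize}
\item Does (\ref{NS}) have global weak solutions for large data?
\item Do they converge to solutions of (\ref{hard}), and when is $\La$ present?
\end{itemize}

With constant viscosities there is no memory. System (\ref{hard}) with $\La=0$ was obtained by Lions and Masmoudi \cite{LM} from power laws, and by Perrin and Zatorska \cite{PZ} from the pressure (\ref{laws}) with $\gamma>3$. For weak solutions at fixed $\e$ with $\gamma>5/2$ we refer to \cite{FLM}. Lefebvre-Lepot and Maury \cite{LLM} conjectured that a singular bulk viscosity produces memory; see \cite{PW,CNPZ} for one-dimensional models. In higher dimension, Perrin \cite{Pe} justified a limit with memory in the presence of a drag force, when the shear viscosity is also singular and is tied to $\lambda_\e$ by the Bresch--Desjardins relation. This relation controls the gradient of the density, and it excludes a constant $\mu$.

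The work closest to ours is that of Bresch, Ne\v{c}asov\'a and Perrin \cite{BNP}. They answer both questions for the laws (\ref{laws}) and the \emph{Brinkman} system, in which the acceleration is dropped, and they raise the same problem for the Navier--Stokes equations. Without inertia, the effective flux
$$F=(2\mu+\lambda_\e(\rho))\dv u-p_\e(\rho)$$
is given by an elliptic equation with a regular right-hand side. With inertia, $F$ contains the time derivative of $\D^{-1}\dv(\rho u)$. In the memory regime we then have no uniform bound on $F$ in $L^1$, and none on $\p_t(\rho u)$ from which compactness in time would follow.

Our starting point comes from another problem, the global regularity of two-dimensional flows with $\lambda(\rho)=\rho^\beta$. Vaigant and Kazhikhov \cite{VK} solved it for $\beta>3$ by means of a transport equation for the sum of $\D^{-1}\dv(\rho u)$ and a primitive of $(2\mu+\lambda)/\rho$; see also Lions \cite{Li}. Haspot \cite{Ha} treats the source term of this equation by the commutator estimate of \cite{CM,CLMS} in order to reach $\beta>2$. For related uses of the commutator and for smaller exponents we refer to \cite{Per,HL,LLY,FHL}.

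We use this equation for the singular laws (\ref{laws}), in two ways. It first bounds $\La_\e$ in $L^\infty_TL^2$, uniformly in $\e$. Next, its exponential yields a second density $q$ which stays positive on the vacuum, and whose source term contains the commutator but not $F$. The compactness of the commutator then forces the ratio $\rho/q$ to converge strongly. The exponential is in the spirit of the one-dimensional representation formula of \cite{KS}. The idea of following the ratio of two transported densities is taken from \cite{VWY}, and the logarithmic functional of section \ref{s3} is inspired by \cite{CDL,BJ}.

\subsection{Results}

We set $Q_T=(0,T)\times\T^d$ and consider initial data such that:
\begin{equation}\label{data}
0\le\rho_0<1\ \text{a.e.},\qquad \int\rho_0>0,\qquad \int\big(\rho_0|u_0|^2+H_\e(\rho_0)+\La_\e(\rho_0)^2\big)<+\infty.
\end{equation}
The condition on $\La_\e(\rho_0)$ is the one used in \cite{BNP} for $\gamma\le\beta$.

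\begin{definition}\label{def}
A weak solution of (\ref{NS}) on $Q_T$ is a pair $(\rho,u)$ with $0\le\rho<1$ a.e. and
$$u\in L^2_TH^1,\qquad \La_\e(\rho)\in L^\infty_TL^2,\qquad p_\e(\rho),\ \lambda_\e(\rho)\in L^r(Q_T)\ \text{for some }r>1,$$
which solves (\ref{NS}) in the sense of distributions with initial data $(\rho_0,\rho_0u_0)$, and satisfies for a.e. $t$:
\begin{equation}\label{energy}
\int\Big(\frac{\rho|u|^2}2+H_\e(\rho)\Big)(t)+\int_0^t\!\!\int\big(2\mu|Du|^2+\lambda_\e(\rho)(\dv u)^2\big)\le\int\Big(\frac{\rho_0|u_0|^2}2+H_\e(\rho_0)\Big).
\end{equation}
\end{definition}

\begin{theorem}\label{theo1}
Let $\beta,\gamma>1$. If $d=3$, assume moreover that $\gamma>\beta$ or $\beta>10/9$. For every $\e\in(0,1]$ and all data satisfying (\ref{data}), there exists a pair $(\rho,u)$ which is a weak solution of (\ref{NS}) on $Q_T$ for every $T>0$.
\end{theorem}

We turn to the limit $\e\to0$. The momentum equation of (\ref{hard}), with initial data $(m_0,\La_0)$, means that for every $\zeta\in C_c^\infty([0,T)\times\T^d;\R^d)$:
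\begin{equation}\label{weakhard}
\begin{aligned}
&\int_{Q_T}\Big(\rho u\cdot\p_t\zeta+(\rho u\otimes u-2\mu Du):\n\zeta-\La\,(\p_t+u\cdot\n)\dv\zeta\Big)\\
&\hspace{3cm}+\int\dv\zeta\,dp+\int\big(m_0\cdot\zeta(0)-\La_0\dv\zeta(0)\big)=0.
\end{aligned}
\end{equation}
We denote by $\omega_\de$ an even nonnegative mollifier in the space variable.

\begin{theorem}\label{theo2}
Let $\beta,\gamma>1$, and let $(\rho_\e,u_\e)$ be any weak solutions of (\ref{NS}) on $Q_T$, with $\e\to0$. Assume that the last integral in (\ref{data}) is bounded uniformly in $\e$, and that:
$$\rho_0^\e\to\rho_0\ \text{in }L^1,\quad 0<\int\rho_0<1,\quad \rho_0^\e u_0^\e\wto m_0\ \text{in }L^2,\quad \La_\e(\rho_0^\e)\to\La_0\ \text{in }L^1.$$
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\gamma\le\beta-1$ and $d=2$;
\item[(b)] $\gamma>\beta-1$, $d\in\{2,3\}$ and $\La_0=0$;
\item[(c)] $\gamma\le\beta-1$, $d=3$ and $\rho_\e u_\e$ is bounded in $L^\infty_TL^3$.
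\end{itemize}
Then, along a subsequence, $u_\e\wto u$ in $L^2_TH^1$, $p_\e(\rho_\e)\wto p$ as measures on $[0,T]\times\T^d$, and we have the strong convergences:
$$\rho_\e\to\rho\ \text{in }L^1(Q_T),\qquad \La_\e(\rho_\e)\to\La\ \text{in }L^1(Q_T),\qquad \sqrt{\rho_\e}\,u_\e\to\sqrt\rho\,u\ \text{in }L^2(Q_T).$$
The limit solves (\ref{hard}) with initial data $(\rho_0,m_0,\La_0)$, and $\La\in L^\infty_TL^2$. Moreover:
\begin{itemize}
\item if $\gamma<\beta-1$, then $p=0$;
\item if $\gamma=\beta-1$, then $p=(\beta-1)\La$;
\item if $\gamma>\beta-1$, then $\La=0$, and $(1-\rho)p=0$ holds in the sense that
\begin{equation}\label{compl}
\lim_{\de\to0}\int_{[0,T']\times\T^d}(1-\omega_\de*\rho)\,dp=0\qquad\text{for all }T'<T.
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $d=2$, $\kappa\ge 0$ with $\kappa=0$ or $\kappa>1$, and $T>0$. Let $0\le\rho_0\le1$ with $0<\int\rho_0<1$, $\sqrt{\rho_0}\,u_0\in L^2$, and $0\le\La_0\in L^2$ with $(1-\rho_0)\La_0=0$. Then system (\ref{hard}) with $p=\kappa\La$ has a weak solution on $Q_T$ with initial data $(\rho_0,\rho_0u_0,\La_0)$.
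\end{corollary}

\begin{remark}
In dimension two, theorems \ref{theo1} and \ref{theo2} answer both questions for all $\beta,\gamma>1$, and the three regimes of \cite{BNP} survive inertia. In dimension three, two points remain open. Theorem \ref{theo1} omits the corner $1<\gamma\le\beta\le10/9$. The memory regime is obtained only under the bound in (c), which we do not prove. This bound serves only to make $\D^{-1}\dv(\rho_\e u_\e)$ exponentially integrable, which in dimension two follows from the energy.
\end{remark}

Section \ref{s2} collects auxiliary results, and section \ref{s3} contains the compactness statement used in both theorems. The a priori estimates are derived in section \ref{s4}. Theorem \ref{theo1} is proved in section \ref{s5}, and theorem \ref{theo2} and its corollary in section \ref{s6}.

\subsubsection*{Notation}
We write $L^r_TX=L^r(0,T;X)$, and $\int$ without a domain is the integral over $\T^d$. We set $R_{ij}=\p_i\p_j\D^{-1}$, $\PP=I-\n\D^{-1}\dv$ and $\hat\rho=\int\rho$, and we sum over repeated indices. A bar denotes a weak limit. Subsequences are not relabelled, and the index $\e$ is often omitted in $p,\lambda,\La,H$.

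\section{Auxiliary results}\label{s2}

We start with the commutator estimate of Coifman and Meyer \cite{CM}; see also \cite{CLMS,Li}.

\begin{lemma}\label{comm}
For $u\in H^1(\T^d)$ and $f\in L^6(\T^d)$, the commutator $[u,R_{ij}]f=uR_{ij}f-R_{ij}(uf)$ satisfies:
$$\|\n[u,R_{ij}]f\|_{L^{3/2}}\le C\|\n u\|_{L^2}\|f\|_{L^6}.$$
\end{lemma}

We say that a sequence $(f_n)$ is \emph{compact in time} if, for each $\zeta\in C^\infty(\T^d)$, the functions $t\mapsto\int f_n\zeta$ are relatively compact in $L^1(0,T)$. This holds if $f_n$ is bounded in $L^1(Q_T)$ and $\p_tf_n$ is bounded in $L^1_TW^{-k,1}$ for some $k$. We say that $(g_n)$ is \emph{compact in space} if it is bounded in $L^1_TL^2$ and
$$\lim_{\de\to0}\limsup_n\|g_n-\omega_\de*g_n\|_{L^1_TL^2}=0.$$
The next lemma is a variant of lemma 5.1 of \cite{Li}.

\begin{lemma}\label{prod}
Let $f_n\wto f$ be bounded in $L^\infty_TL^2$ and compact in time. Let $g_n\wto g$ in $L^1(Q_T)$ be compact in space. Then $\int_{Q_T}f_ng_n\zeta\to\int_{Q_T}fg\zeta$ for all $\zeta\in C^\infty([0,T]\times\T^d)$.
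\end{lemma}

\noindent{\bf Proof:} Up to an error which vanishes with $\de$, we may replace $g_n$ by $\omega_\de*g_n$. The integral becomes $\int_{Q_T}g_n\,\omega_\de*(\zeta f_n)$. The second factor is bounded in $L^\infty(Q_T)$ and converges in measure, while $g_n$ converges weakly in $L^1$. \fin

We shall use the renormalization property of DiPerna and Lions \cite{DL} in the following form.

\begin{lemma}\label{renorm}
Let $u\in L^2_TH^1$, and let $h\in L^2(Q_T;\R^m)$ solve $\p_th+\dv(hu)=\sigma\in L^1(Q_T)$ with initial datum $h_0\in L^1$. Assume that $h$ takes its values in a convex set $O$, and that $\Gamma$ is $C^1$ near $O$ with $\n\Gamma$ bounded on $O$. Then, with initial datum $\Gamma(h_0)$:
$$\p_t\Gamma(h)+\dv(\Gamma(h)u)=\n\Gamma(h)\cdot\sigma+\big(\Gamma(h)-h\cdot\n\Gamma(h)\big)\dv u.$$
\end{lemma}

\noindent{\bf Proof:} The function $\omega_\de*h$ takes its values in $O$. By the commutator lemma of \cite{DL}, it solves the same equation with a source which tends to $\sigma$ in $L^1(Q_T)$. We apply the chain rule and let $\de\to0$. \fin

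We finally compare several primitives of the bulk viscosity. We set:
$$Z(\rho)=\frac{\La(\rho)}{\rho}=\int_0^\rho\frac{\lambda(\tau)}{\tau^2}d\tau,\qquad Y(\rho)=\int_0^\rho\frac{\lambda(\tau)}\tau d\tau,\qquad z(\rho)=2\mu\ln\rho+Y(\rho).$$
The function $z$ is an increasing bijection from $[0,1)$ onto $[-\infty,+\infty)$.

\begin{lemma}\label{elem}
We have $\rho Y\le Y\le\La\le Z$ and $Y^2\le\lambda(1-\rho)\La/(\beta-1)$. For each $\eta>0$ there is a constant $C_\eta$, independent of $\e$, such that:
\begin{equation}\label{eta}
(1-\rho)p\le\eta p+C_\eta\e,\qquad (1-\rho)\La\le Z-\rho Y\le\eta\La+C_\eta\e.
\end{equation}
Finally, $Y-z_+\to0$ uniformly on $[0,1)$ as $\e\to0$.
\end{lemma}

\noindent{\bf Proof:} The first inequalities follow from the definitions, from $Y\le\La$ and from the identity $\La^2=\lambda(1-\rho)\La/(\beta-1)$. Fix $r<1$. For $\rho\le r$, the functions $p$ and $Z$ are at most $C_r\e$. For $\rho\ge r$ we have $Y(\rho)\ge r(Z(\rho)-Z(r))$, so that $Z-\rho Y\le(1-r^2)\La/r+Z(r)$. Taking $r$ close to $1$ gives (\ref{eta}), since $(1-\rho)\La\le Z-\La$. Lastly, $0\le Y-z_+=\min(Y,-2\mu\ln\rho)\le\max(C_r\e,-2\mu\ln r)$. \fin

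\section{Compactness for the ratio of two densities}\label{s3}

Let $u_n\wto u$ in $L^2_TH^1$. Let $\rho_n\in[0,1]$ and $q_n>0$ solve:
\begin{equation}\label{pair}
\p_t\rho_n+\dv(\rho_nu_n)=0,\qquad \p_tq_n+\dv(q_nu_n)=q_nk_n,
\end{equation}
with initial data that converge in $L^1$. We set $s_n=\rho_n+q_n$ and $B_n=\rho_n/s_n$, and we assume that:
\begin{equation}\label{H1}
\begin{gathered}
q_n\text{ is bounded in }L^\infty_TL^2,\qquad \ln q_n\text{ is bounded in }L^1(Q_T),\\
s_nk_n\text{ is bounded and equi-integrable in }L^1(Q_T).
\end{gathered}
\end{equation}
By Jensen's inequality, the weak limit $s$ of $s_n$ is positive a.e. Along a subsequence there are thus probability measures on $[0,1]$, depending on $(t,x)$, whose expectation $\langle\cdot\rangle$ satisfies $\ov{s\Upsilon(B)}=s\langle\Upsilon\rangle$ for every continuous $\Upsilon$. If $\Upsilon$ is a polynomial, lemma \ref{renorm} gives:
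\begin{equation}\label{Ups}
\p_t\big(s_n\Upsilon(B_n)\big)+\dv\big(s_n\Upsilon(B_n)u_n\big)=\big(\Upsilon(B_n)-B_n\Upsilon'(B_n)\big)(1-B_n)s_nk_n.
\end{equation}
In particular $s_n\Upsilon(B_n)$ is compact in time.

\begin{proposition}\label{ratio}
Assume that there are functions $K(t,x)$ and $\pi(t,x,B)\ge0$, with $\pi$ nondecreasing in $B$ and $s(|K|+\langle\pi\rangle)\in L^1(Q_T)$, such that for every polynomial $\Upsilon$:
\begin{equation}\label{H2}
\ov{s\Upsilon(B)k}=s\,\langle\Upsilon\,(K+\pi)\rangle.
\end{equation}
Then $B_n$ converges in measure on $Q_T$.
\end{proposition}

\noindent{\bf Proof:} We set:
$$b=\langle B\rangle,\quad V=\langle B^2\rangle-b^2,\quad \rho=sb,\quad f=s\langle B^2\rangle,\quad A=|K|+\langle\pi\rangle.$$
We pass to the limit in (\ref{Ups}) with $\Upsilon=B,\,1,\,B^2$, using lemma \ref{prod} for the fluxes. The functions $\rho,s,f$ solve continuity equations with velocity $u$, and their respective sources are $0$ and:
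$$\sigma_s=s\langle(1-B)(K+\pi)\rangle,\qquad \sigma_f=-s\langle B^2(1-B)(K+\pi)\rangle.$$
Their initial data satisfy $fs=\rho^2$, and $|\sigma_s|\le sA$.

Let $\chi(B)=(B+b)(1-B)$. This function is nonnegative and $2$-Lipschitz on $[0,1]$. If $B,B'$ are independent variables with the law $\langle\cdot\rangle$, then:
$$\sigma_f+b^2\sigma_s=-\frac s2\,\mathbb E\Big[(B-B')\Big(\chi(B)\big(K+\pi(B)\big)-\chi(B')\big(K+\pi(B')\big)\Big)\Big].$$
The contribution of $K$ is at most $2s|K|V$. For $B>B'$, the monotonicity of $\pi$ gives $\chi(B)\pi(B)-\chi(B')\pi(B')\ge-2(B-B')\pi(B')$. The contribution of $\pi$ is therefore at most:
$$s\,\mathbb E\big[(B-B')^2\min(\pi(B),\pi(B'))\big]\le 2s\,\mathbb E\big[(B-b)^2\pi(B')+(B'-b)^2\pi(B)\big]=4sV\langle\pi\rangle.$$
Hence $\sigma_f+b^2\sigma_s\le4sAV$.

We now take $\ell_\de(V)=\ln(1+V/\de)/\ln(1+1/\de)$ and apply lemma \ref{renorm} to
$$\Gamma(\rho,s,f)=\rho\,\ell_\de\Big(\frac fs-\frac{\rho^2}{s^2}\Big)$$
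on the convex set $\{s>0,\ 0\le\rho\le s,\ \rho^2/s\le f\le s\}$. As $\Gamma$ is homogeneous of degree one, we obtain:
$$\p_t\big(\rho\ell_\de(V)\big)+\dv\big(\rho\ell_\de(V)u\big)=b\,\ell_\de'(V)\big(\sigma_f+(b^2-V)\sigma_s\big)\le\frac{5\rho A}{\ln(1+1/\de)},$$
with zero initial datum. We integrate and let $\de\to0$. Since $\ell_\de(V)\to{\bf 1}_{\{V>0\}}$, it follows that $V=0$ a.e. on $\{\rho>0\}$. On $\{\rho=0\}$ we have $b=0$, so $V=0$ there too.

Thus $\int_{Q_T}s_n(B_n-b)^2\to\int_{Q_T}sV=0$. The bound on $\ln q_n$ shows that $1/s_n$ is bounded in measure, and so $B_n\to b$ in measure. \fin

\section{A priori estimates on the density and the pressure}\label{s4}

We regularize only the acceleration, so that the mass equation and the effective flux keep their exact form. Let $X_N$ be the space of real trigonometric polynomials, scalar or vector valued, with frequencies $|k_i|<N$. Let $J$ be the Fej\'er operator, with symbol $\prod_i(1-|k_i|/N)_+$. It is the convolution with a probability density $K_N$ such that $\int|y|K_N(y)dy\to0$, and it is a bijection of $X_N$. The regularized system reads:
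\begin{equation}\label{reg}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
J\big[\p_t(\rho v)+\dv(\rho v\otimes u)\big]=\n F+\mu\D\PP u,\\
v=Ju,\qquad F=(2\mu+\lambda(\rho))\dv u-p(\rho),
\end{cases}
\end{equation}
where $\dv(\rho v\otimes u)=\p_j(\rho vu_j)$. For $J=I$ this is (\ref{NS}). We call a solution of (\ref{reg}) \emph{regular} if, on compact time intervals, $\rho$ stays in a compact subset of $(0,1)$, $(\rho,u)$ is bounded in $W^{1,4}\times W^{2,4}$, and $v$ is Lipschitz in time.

In this section $(\rho,u)$ is either a regular solution of (\ref{reg}) or a weak solution of (\ref{NS}); in the second case $J=I$ and $v=u$. The constants depend only on $d,\mu,\beta,\gamma,T$, on a bound for the initial value of $\int(\rho|v|^2+H+\La^2)$, and on a positive lower bound for $\hat\rho$ and $1-\hat\rho$. Unless otherwise stated, they depend neither on $N$ nor on $\e$.

Multiplying (\ref{reg}) by $u$ gives (\ref{energy}) with $\rho|v|^2$ in place of $\rho|u|^2$. Since $\int u=\int v$, we have $\hat\rho\,|\int u|\le|\int\rho v|+C\|\n u\|_{L^2}$. Hence:
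\begin{equation}\label{E}
\|\sqrt\rho\,v\|_{L^\infty_TL^2}+\|u\|_{L^2_TH^1}+\|\sqrt\lambda\dv u\|_{L^2(Q_T)}\le C.
\end{equation}

\subsection{The transport equation}

Following \cite{VK,Ha}, we apply $\D^{-1}\dv$ to the momentum equation. We set:
$$\psi=\D^{-1}\dv J(\rho v),\qquad M(t)=\int_0^t\!\!\int F,\qquad a=\psi+M,$$
$$G=u_jJR_{ij}(\rho v_i)-JR_{ij}(u_j\rho v_i),$$
and we obtain:
\begin{equation}\label{a}
\p_ta+u\cdot\n a=F+G.
\end{equation}
Since $\rho\le1$, estimate (\ref{E}) and the continuity of the Riesz transforms give:
\begin{equation}\label{psiG}
\|\psi\|_{L^\infty_TH^1\cap L^2_TW^{1,6}}+\|G\|_{L^1_TL^3\cap L^2_TL^{3/2}}\le C.
\end{equation}

\begin{lemma}\label{Gcomp}
Along any sequence of weak solutions, or of regular solutions with $N\to\infty$, satisfying (\ref{E}) uniformly, $G$ is compact in space.
\end{lemma}

\noindent{\bf Proof:} We write $G=J[u_j,R_{ij}](\rho v_i)+[u_j,J]R_{ij}(\rho v_i)$. By lemma \ref{comm}, the first term is bounded in $L^1_TW^{1,3/2}$. The second one vanishes if $J=I$; otherwise its $L^1(Q_T)$ norm is at most $C\int|y|K_N(y)dy$. We conclude by interpolation with the bound in $L^1_TL^3$. \fin

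The mass equation implies (\ref{Lam}) and $\p_tY+\dv(Yu)=(Y-\lambda)\dv u$. For weak solutions, this follows from lemma \ref{renorm} after truncating $\La'$ and $Y'$, because $\lambda\dv u\in L^1(Q_T)$. Adding (\ref{a}), we see that the bulk stress cancels. The function
$$\va=Y(\rho)+a$$
solves:
\begin{equation}\label{phi}
\p_t\va+\dv(\va u)=\va\dv u+2\mu\dv u+G-p.
\end{equation}
We have $\va\in L^\infty_TL^2$. Lemma \ref{renorm}, applied to $(\rho,\va)$ with a truncation of $j$, gives for $j(\va)=\va$ and $j(\va)=\va_+^2$:
\begin{equation}\label{j}
\frac d{dt}\int\rho j(\va)+\int\rho j'(\va)p=\int\rho j'(\va)(2\mu\dv u+G).
\end{equation}

\subsection{Estimates uniform in $\e$}

\begin{proposition}\label{unif}
We have:
$$\|\La\|_{L^\infty_TL^2}+\|a\|_{L^\infty_TH^1}+\|p\|_{L^1(Q_T)}+\|\rho\,p\,\va_+\|_{L^1(Q_T)}\le C.$$
\end{proposition}

\noindent{\bf Proof:} By (\ref{Lam}), $M'=-\frac d{dt}\int\La-\int p$. So (\ref{j}) with $j(\va)=\va$ reads:
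\begin{equation}\label{star}
\frac d{dt}\int\big(\rho\psi+\rho Y-\hat\rho\La\big)+\int(\rho-\hat\rho)p=\int\rho\,(2\mu\dv u+G).
\end{equation}
By (\ref{eta}) with $\eta$ small compared with $1-\hat\rho$, we have $\rho Y-\hat\rho\La\ge c\La-C$ and $(\rho-\hat\rho)p\ge cp-C$ for some $c>0$. Together with (\ref{E}) and (\ref{psiG}), this bounds $\La$ in $L^\infty_TL^1$ and $p$ in $L^1(Q_T)$. Consequently $M$ is bounded, and $a$ is bounded in $L^\infty_TH^1$.

Next we take $j(\va)=\va_+^2$. The function $2\mu\dv u+G$ is bounded in $L^1_TL^2$, and $\va(0)$ is bounded in $L^2$. This bounds $\sqrt\rho\,\va_+$ in $L^\infty_TL^2$ and $\rho p\va_+$ in $L^1(Q_T)$. Finally $Y\le\va_++|a|$, and $\La\le2\rho Y+C$ by (\ref{eta}). \fin

\subsection{Gain of integrability at fixed $\e$}

\begin{proposition}\label{gain}
Under the assumptions of theorem \ref{theo1}, there is $r>\max(\beta,\gamma)$ such that regular solutions satisfy $\|w\|_{L^r(Q_T)}\le C_\e$, with $C_\e$ independent of $N$.
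\end{proposition}

\noindent{\bf Proof:} The constants now depend on $\e$. By lemma \ref{elem}, $w^{\beta-1}\le C(1+Y)$.

Assume first that $\gamma\le\beta$. On $\{Y\ge2|a|\}$ we have $Y\le2\va_+$, so that $w^{\gamma+\beta-1}\le C(1+\rho p\va_+)$. On the complement, $w^{\beta-1}\le C(1+|a|)$. If $d=2$, then $a$ is bounded in $L^k(Q_T)$ for all finite $k$, and we take $r=\gamma+\beta-1$. If $d=3$, the inequality $\|\psi\|_{L^\infty}^2\le C\|\n\psi\|_{L^2}\|\n\psi\|_{L^6}$ shows that $a$ is bounded in $L^4_TL^\infty\cap L^\infty_TL^6\subset L^{10}(Q_T)$. We take $r=\min(\gamma+\beta-1,10(\beta-1))$, which exceeds $\beta$ because $\beta>10/9$.

Assume now that $\gamma>\beta$. Let $\alpha=1-\beta/\gamma$, and let $j$ be a primitive of $j'(a)=(1+a^2)^{\alpha/2}$. Equation (\ref{a}) gives:
$$\frac d{dt}\int\rho j(a)+\int\rho j'(a)p=\int\rho j'(a)\big((2\mu+\lambda)\dv u+G\big).$$
By Young's inequality, $\lambda j'(a)^2\le C(1+p+a^2)$. Hence the right-hand side is bounded in $L^1(0,T)$, by (\ref{E}), (\ref{psiG}) and proposition \ref{unif}. So $\rho pj'(a)$ is bounded in $L^1(Q_T)$. Since $Y^\alpha\le1+\va_++j'(a)$, we can take $r=\gamma+\alpha(\beta-1)$. \fin

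\section{Proof of theorem \ref{theo1}}\label{s5}

In this section $\e$ is fixed. We write $\nu=2\mu+\lambda$, and $P_N$ is the orthogonal projection on $X_N$.

\subsubsection*{1) First step, approximate solutions}

We take $\rho_0^N=J\rho_0$, which is smooth with values in $(0,1)$. We define $v_0^N\in X_N$ by $P_N(\rho_0^Nv_0^N)=J(\rho_0u_0)$. The functions $H$, $\La^2$ and $(\rho,m)\mapsto|m|^2/\rho$ are convex. So Jensen's inequality shows that the kinetic energy, $\int H$ and $\int\La^2$ do not increase under this regularization.

Let $\rho\in W^{1,4}$ take its values in $(0,1)$, and let $v\in X_N$. There is a unique $F\in X_N$ such that
$$P_N\Big(\frac{F+p(\rho)}{\nu(\rho)}\Big)=\dv J^{-1}v,$$
because $F\mapsto P_N(F/\nu)$ is positive definite on $X_N$. The function $(F+p)/\nu$ has zero mean, and we set:
$$u=\PP J^{-1}v+\n\D^{-1}\Big(\frac{F+p}\nu\Big).$$
Then $Ju=v$ and $F=\nu\dv u-p$. Thus it suffices to solve the mass equation together with:
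$$J\big[\rho(\p_tv+u\cdot\n v)\big]=\n F+\mu\D\PP J^{-1}v.$$
This is an ordinary differential equation for $v$, since $v\mapsto J(\rho v)$ is invertible on $X_N$.

On a set where $c\le\rho\le1-c$ and $v$ is bounded, the map $(\rho,v)\mapsto(F,u,\p_tv)$ is Lipschitz from $L^2\times X_N$ to $X_N\times H^1\times X_N$. On such a set we also have:
\begin{equation}\label{loc}
\|\dv u\|_{L^\infty}+\|\operatorname{curl}u\|_{L^\infty}\le C,\qquad \|u\|_{W^{2,4}}\le C(1+\|\n\rho\|_{L^4}).
\end{equation}
We iterate by solving the linear mass equation and integrating $\p_tv$. For a short time the iterates are bounded in $W^{1,4}\times X_N$. They contract in $L^2\times X_N$, because $\|\dv(\rho U)\|_{L^2}\le C\|\rho\|_{W^{1,4}}\|U\|_{H^1}$. We obtain a regular solution on a maximal interval $[0,T^*)$.

Suppose that $T^*<+\infty$. By (\ref{E}) and proposition \ref{gain}, $F\in L^1(Q_{T^*})$. As $F(t)\in X_N$, this means $F\in L^1_{T^*}L^\infty$. Along the characteristics:
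$$\frac d{dt}z(\rho)=-F-p.$$
Hence $z(\rho)$ is bounded from above, that is $\rho\le1-c$. Then $p$ is bounded, and the same equation gives $\rho\ge c$. The energy now bounds $v$, so (\ref{loc}) holds on $[0,T^*)$. The logarithmic inequality of \cite{BKM} gives $\|\n u\|_{L^\infty}\le C\ln(e+\|\n\rho\|_{L^4})$, and therefore:
$$\frac d{dt}\|\n\rho\|_{L^4}\le C(1+\|\n\rho\|_{L^4})\ln(e+\|\n\rho\|_{L^4}).$$
So $\|\n\rho\|_{L^4}$ stays bounded, which contradicts the maximality of $T^*$. We denote the global solution by $(\rho_N,u_N)$.

\subsubsection*{2) Second step, the effective flux}

Fix $T$ and extract weak limits $\rho,u,F,G,a$. By (\ref{E}) and proposition \ref{gain}, $p(\rho_N)$, $\lambda(\rho_N)$ and $F_N$ are bounded in $L^{r_1}(Q_T)$ for some $r_1\in(1,3/2)$. By (\ref{a}), $a_N$ is bounded in $W^{1,r_1}(Q_T)$. It is also bounded in $L^\infty_TH^1$, so it converges in $L^2(Q_T)$, and the limits satisfy (\ref{a}).

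Let $g\in C^1([0,1])$, $g_N=g(\rho_N)$ and $\sigma_N=(g_N-\rho_Ng'(\rho_N))\dv u_N$. We have $\p_tg_N+\dv(g_Nu_N)=\sigma_N$, so $g_N$ is compact in time. By (\ref{a}):
$$g_NF_N=\p_t(g_Na_N)+\dv(g_Na_Nu_N)-a_N\sigma_N-g_NG_N.$$
Lemmas \ref{prod} and \ref{Gcomp} give $\ov{gu}=\bar gu$ and $\ov{gG}=\bar gG$. Hence:
$$\ov{gF}=\p_t(\bar ga)+\dv(\bar gau)-a\bar\sigma-\bar gG=\bar g\,(\p_ta+u\cdot\n a-G).$$
The last equality uses $\p_t\bar g+\dv(\bar gu)=\bar\sigma$. It is justified by smoothing $a$ in $W^{1,1}(Q_T)\cap L^2_TH^1$. We have proved:
\begin{equation}\label{flux}
\ov{g(\rho)F}=\ov{g(\rho)}\,F,
\end{equation}
and this extends to every continuous $g$ on $[0,1]$ by uniform approximation.

\subsubsection*{3) Third step, convergence of the sequence}

Let $q_N=\exp(-Y(\rho_N)/2\mu)$. It solves (\ref{pair}) with $k_N=(F_N+p(\rho_N))/2\mu$, and (\ref{H1}) holds. Here $s_N$ and $B_N$ are continuous functions of $\rho_N\in[0,1]$, and the map $\rho\mapsto B$ is an increasing homeomorphism of $[0,1]$. By (\ref{flux}) and the equi-integrability of $p(\rho_N)$, condition (\ref{H2}) holds with $K=F/2\mu$ and with $\pi$ equal to $p/2\mu$, viewed as a function of $B$. Proposition \ref{ratio} shows that $\rho_N\to\rho$ in measure.

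By proposition \ref{gain}, $\rho<1$ a.e., $p(\rho_N)\to p(\rho)$ in $L^1(Q_T)$, and $\sqrt{\lambda(\rho_N)}\to\sqrt{\lambda(\rho)}$ in $L^2(Q_T)$. It follows that $\sqrt{\lambda(\rho_N)}\dv u_N\wto\sqrt{\lambda(\rho)}\dv u$ in $L^2(Q_T)$, and that $\lambda(\rho_N)\dv u_N\wto\lambda(\rho)\dv u$.

The time derivative of $J(\rho_Nv_N)$ is bounded in $L^1_TW^{-1,1}$, and $J\zeta\to\zeta$ for smooth $\zeta$. So $\rho_Nv_N$ is compact in time. Since $v_N-u_N\to0$ in $L^2(Q_T)$, lemma \ref{prod} gives $\rho_Nv_N\otimes u_N\wto\rho u\otimes u$. The initial momentum $J^2(\rho_0u_0)$ tends to $\rho_0u_0$, and so $(\rho,u)$ solves (\ref{NS}). Inequality (\ref{energy}) and the bounds of definition \ref{def} follow by lower semicontinuity. A diagonal extraction in $T$ ends the proof. \fin

\section{Proof of theorem \ref{theo2}}\label{s6}

We index by $n$ a sequence $\e_n\to0$, and we write $p_n=p_{\e_n}(\rho_n)$, and similarly $\lambda_n,\La_n,Y_n,Z_n,z_n$. The estimates of section \ref{s4}, apart from proposition \ref{gain}, hold uniformly. We extract weak limits $\rho,u,\La,p,a,\psi,G$. Lemma \ref{prod} gives $\rho_nu_n\wto\rho u$, so the mass equation holds in the limit. By (\ref{eta}) and proposition \ref{unif}:
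\begin{equation}\label{small}
\|Z_n-\rho_nY_n\|_{L^\infty_TL^2}+\|(1-\rho_n)\La_n\|_{L^\infty_TL^2}+\|(1-\rho_n)p_n\|_{L^1(Q_T)}\to0.
\end{equation}
In particular $Y_n$, $\La_n$ and $Z_n$ differ by terms which tend to zero in $L^\infty_TL^2$. In view of (\ref{Lam}), the formulation (\ref{weakhard}) will follow as soon as $\La_n$ and $\sqrt{\rho_n}u_n$ converge strongly.

\subsection{The memory regime $\gamma\le\beta-1$}

Here $p_n=\e_n^{1-\gamma/(\beta-1)}((\beta-1)Z_n)^{\gamma/(\beta-1)}$. With $\kappa=\beta-1$ if $\gamma=\beta-1$ and $\kappa=0$ otherwise, (\ref{small}) and lemma \ref{elem} give:
\begin{equation}\label{pz}
p_n-\kappa(z_n)_+\to0\quad\text{and}\quad p_n-\kappa\La_n\to0\quad\text{in }L^\infty_TL^2.
\end{equation}

\subsubsection*{1) First step, the second density}

In both cases (a) and (c), $\rho_nu_n$ is bounded in $L^\infty_TL^d$, so $a_n$ is bounded in $L^\infty_TW^{1,d}$. By weak continuity in time, this bound also holds at $t=0$. Trudinger's inequality \cite{Tr} shows that $e^{k|a_n|}$ is bounded in $L^\infty_TL^1$ for every $k$. We set:
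$$q_n=\exp(-\va_n/2\mu).$$
Since $Y_n\ge0$, we have $q_n\le e^{|a_n|/2\mu}$, and $q_n$ is bounded in $L^\infty_TL^k$ for all finite $k$. We apply lemma \ref{renorm} to (\ref{phi}), with a truncation of the exponential which is then removed by dominated convergence. This gives:
$$\p_tq_n+\dv(q_nu_n)=q_nk_n,\qquad k_n=\frac{p_n-G_n}{2\mu}.$$
The effective flux has disappeared from this equation. The sequence $k_n$ is bounded in $L^{3/2}(Q_T)$, so (\ref{H1}) holds. The initial data $q_n(0)$ converge in $L^1$, because $Y_n(0)$ and $\psi_n(0)$ converge in $L^1$ and $q_n(0)$ is bounded in $L^2$.

Let us check (\ref{H2}). By lemmas \ref{prod} and \ref{Gcomp}, $\ov{s\Upsilon(B)G}=s\langle\Upsilon\rangle G$, and we take $K=-G/2\mu$. For the pressure, we note that:
\begin{equation}\label{zB}
z_n=\Phi(B_n)-a_n,\qquad \Phi(B)=2\mu\ln\frac B{1-B}.
\end{equation}
At this stage $a_n$ might still oscillate in time. Let $\tau_{t,x}$ be its Young measure. For $h\in C^1_c(\R)$, the sequence $h(a_n)$ is compact in space, so lemma \ref{prod} gives:
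$$\ov{s\Upsilon(B)h(a)}=s\langle\Upsilon\rangle\int_\R h\,d\tau_{t,x}.$$
Hence the Young measure of $(B_n,a_n)$, weighted by $s_n$, is a product measure. It does not charge $\{B=1\}$, since $\Phi(B_n)\le\va_n$. Moreover $s_n(z_n)_+\le s_nY_n$ is equi-integrable. By (\ref{pz}) and (\ref{zB}), condition (\ref{H2}) holds with:
$$\pi(t,x,B)=\frac\kappa{2\mu}\int_\R\big(\Phi(B)-y\big)_+\,d\tau_{t,x}(y),$$
which is nondecreasing in $B$. By proposition \ref{ratio}, $B_n\to b$ in measure, and $b<1$ a.e.

\subsubsection*{2) Second step, strong convergence of the two densities}

By lemma \ref{elem}, $Y_n-(z_n)_+\to0$ uniformly. Together with (\ref{zB}), this gives:
$$\rho_n-\min\Big(1,\frac b{1-b}\,e^{-a_n/2\mu}\Big)\to0,\qquad q_n-\min\Big(e^{-a_n/2\mu},\frac{1-b}b\Big)\to0,$$
in measure. The two minima are continuous functions of $(b,a_n)\in[0,1)\times\R$. The function $b$ does not depend on $n$, and $a_n$ is bounded in $L^\infty_TH^1$. So their translates in space converge in measure, uniformly in $n$. As all these functions are bounded in $L^\infty_TL^4$, it follows that $\rho_n$ and $q_n$ are compact in space.

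They are also compact in time, by (\ref{pair}). Lemma \ref{prod} yields $\ov{\rho^2}=\rho^2$ and $\ov{q^2}=\bar q^{\,2}$, so both sequences converge in $L^2(Q_T)$. As $\bar q>0$ a.e., $\va_n=-2\mu\ln q_n$ converges in measure, hence in $L^1(Q_T)$. Its limit is $\va=\La+a$. By (\ref{small}) we also get:
$$(1-\rho)\La=0.$$
Applying lemma \ref{renorm} to $\rho^k/k$ and letting $k\to\infty$, we find that $\dv u=0$ a.e. on $\{\rho=1\}$. Therefore:
\begin{equation}\label{Ldiv}
\La\dv u=0.
\end{equation}

\subsubsection*{3) Third step, strong convergence of the momentum}

We decompose $\rho_nu_n=\PP(\rho_nu_n)+\n a_n$, so that:
$$\int_{Q_T}\rho_n|u_n|^2=\int_{Q_T}\PP(\rho_nu_n)\cdot u_n-\int_{Q_T}a_n\dv u_n.$$
The singular terms of (\ref{NS}) are gradients. So $\PP(\rho_nu_n)$ is compact in time, and the first integral on the right passes to the limit by lemma \ref{prod}.

For the second one, lemma \ref{elem}, (\ref{E}) and (\ref{small}) give:
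$$\|Y_n\dv u_n\|_{L^1(Q_T)}\le C\|(1-\rho_n)\La_n\|_{L^1(Q_T)}^{1/2}\|\sqrt{\lambda_n}\dv u_n\|_{L^2(Q_T)}\to0.$$
Consequently the sequence
$$(a_n-\va)\dv u_n=(\va_n-\va)\dv u_n-Y_n\dv u_n$$
tends to zero in measure. It is equi-integrable, because $a_n$ is bounded in $L^6(Q_T)$ and $\va\in L^2(Q_T)$. With (\ref{Ldiv}) we obtain:
$$\int_{Q_T}a_n\dv u_n\to\int_{Q_T}\va\dv u=\int_{Q_T}a\dv u.$$
Thus $\int_{Q_T}\rho_n|u_n|^2\to\int_{Q_T}\rho|u|^2$. Since $\sqrt{\rho_n}u_n\wto\sqrt\rho\,u$, the convergence is strong in $L^2(Q_T)$.

It follows that $\psi_n$ converges in $L^2(Q_T)$, and that $Y_n+M_n=\va_n-\psi_n$ converges in $L^1(Q_T)$. We multiply this function by $1-\rho_n$, integrate in $x$ and use (\ref{small}). This shows that $(1-\hat\rho_n)M_n$ converges in $L^1(0,T)$. Hence $Y_n$ and $\La_n$ converge to $\La$ in $L^1(Q_T)$, and by interpolation in $L^2_TL^{6/5}$. So $\La_nu_n\wto\La u$, and (\ref{weakhard}) holds, with $p=\kappa\La$ by (\ref{pz}). This proves the theorem in cases (a) and (c).

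\subsection{The pressure regime $\gamma>\beta-1$}

We adapt the argument of Lions and Masmoudi \cite{LM}. We have
$$\La_n\le C\e_n^{1-(\beta-1)/\gamma}p_n^{(\beta-1)/\gamma},$$
so $\La_n\to0$ in $L^1(Q_T)$, and then in $L^2_TL^{6/5}$. By (\ref{Lam}), $\p_t(\rho_nu_n+\n\La_n)$ is bounded in $L^1_TW^{-2,1}$. So $\rho_nu_n$ and $\n\psi_n$ are compact in time. Lemma \ref{prod} gives $\rho_nu_n\otimes u_n\wto\rho u\otimes u$, and (\ref{weakhard}) holds with $\La=0$ and $\La_0=0$. It also gives:
$$G=u\cdot\n\psi-R_{ij}(\rho u_iu_j),\qquad \ov{\rho G}=\rho G,\qquad \ov{\rho\psi}=\rho\psi,$$
where we used lemma \ref{Gcomp} for the second identity.

Let $\theta\in C^1_c([0,T))$ be nonnegative and nonincreasing. With $\psi_0=\D^{-1}\dv m_0$, we set:
$$I=-\int_{Q_T}\theta'\rho\psi-\theta(0)\int\rho_0\psi_0-\int_{Q_T}\theta\rho G+(1-\hat\rho)\int\theta\,dp.$$
Passing to the limit in (\ref{star}) with the help of (\ref{small}), we find:
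$$I=2\mu\int_{Q_T}\theta\,\ov{\rho\dv u}.$$
On the other hand, the field $\zeta=\theta\n\D^{-1}(\omega_\de*\rho-\hat\rho)$ is Lipschitz in $t$ and smooth in $x$, so it is admissible in (\ref{weakhard}). Using $\p_t(\omega_\de*\rho)=-\dv\omega_\de*(\rho u)$ and letting $\de\to0$, we get:
$$I=2\mu\int_{Q_T}\theta\rho\dv u+\lim_{\de\to0}\int\theta\,(1-\omega_\de*\rho)\,dp.$$
The limit on the right exists because all the other terms converge.

Let $\mathcal D(t)=\int(\ov{\rho\ln\rho}-\rho\ln\rho)\ge0$. The renormalized mass equations for $\rho_n$ and $\rho$ give $\mathcal D'=-\int(\ov{\rho\dv u}-\rho\dv u)$, with $\mathcal D(0)=0$. Comparing the two expressions of $I$, we arrive at:
$$-2\mu\int_0^T\theta'\mathcal D\,dt+\lim_{\de\to0}\int\theta\,(1-\omega_\de*\rho)\,dp=0.$$
Both terms are nonnegative, so both vanish. This proves (\ref{compl}) and $\mathcal D=0$. By strict convexity, $\rho_n\to\rho$ in $L^1(Q_T)$. Finally $\int_{Q_T}\rho_n|u_n|^2\to\int_{Q_T}\rho|u|^2$ by lemma \ref{prod}, so $\sqrt{\rho_n}u_n$ converges in $L^2(Q_T)$. The proof of theorem \ref{theo2} is complete. \fin

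\subsection{Proof of corollary \ref{cor}}

We take $(\beta,\gamma)=(4,2)$ if $\kappa=0$, and $(\beta,\gamma)=(\kappa+1,\kappa)$ if $\kappa>1$. We define $\rho_0^\e$ by
$$z(\rho_0^\e)=2\mu\ln\rho_0+\La_0,$$
and we set $u_0^\e=u_0$. Since $(1-\rho_0)\La_0=0$, the positive part of the right-hand side is $\La_0$. By lemma \ref{elem}, $\rho_0^\e\le\rho_0$, and both $\rho_0^\e-\rho_0$ and $Y(\rho_0^\e)-\La_0$ tend to zero uniformly. By (\ref{eta}), $\La_\e(\rho_0^\e)\to\La_0$ in $L^2$. Moreover $H_\e\le C(\e+\La_\e)$, because $\gamma<\beta$. We can therefore apply theorem \ref{theo1}, and then case (a) of theorem \ref{theo2}. \fin

\end{document}
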